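\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restated}[1]{\renewcommand{\reptitle}{#1}\begin{repinner}}{\end{repinner}}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathtt{opt}^{+}}

\title{\textbf{The Optimal Trade-off between Value and Budget\\ for Symmetric Submodular Maximization}}
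\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a non-negative symmetric submodular function with multilinear extension $F$, and let $\cP$ be a solvable polytope. Feldman showed that if $\cP$ is down-monotone, then for every $T > 0$ one can find a point of $T \cdot \cP$ whose value is about $\frac12(1 - e^{-2T})$ times the integral optimum over $\cP$. We determine the best possible ratio for every $T$. It is $T - T^2/2$ for $T \leq 1$, and $1/2$ for $T \geq 1$. Our algorithm outputs a single point $x \in \cP$ whose multiples $Tx$ attain this ratio, up to a factor of $1 - \eps$, for all $T \in [0, 1]$ simultaneously. It does not need $\cP$ to be down-monotone, and it competes with the maximum over $\cP$ of the concave closure $f^+$ of $f$. The algorithm is based on a constructive proof of the tight inequality $F(Tx) \geq (T - T^2/2) \cdot f^+(x)$. We also find the optimal ratio as a joint function of $T$ and the density of a down-monotone polytope. The matching hardness results hold in the value oracle model, already for a cardinality constraint.
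\end{abstract}

\noindent\textbf{Keywords:} Symmetric submodular functions, multilinear extension, bicriteria approximation, correlation gap

\section{Introduction}\label{sec:introduction}

A set function $f\colon 2^\cN \to \bR^+$ is \emph{submodular} if $f(A) + f(B) \geq f(A \cup B) + f(A \cap B)$ for all $A, B \subseteq \cN$, and \emph{symmetric} if $f(S) = f(\cN \setminus S)$ for all $S \subseteq \cN$. Cut functions of graphs and hypergraphs have both properties, and so does mutual information. The usual way to maximize such a function under a constraint is to maximize its \emph{multilinear extension} $F(x) = \bE[f(\cR(x))]$ over a polytope $\cP \subseteq [0,1]^\cN$, and then to round. Here $\cR(x)$ is a random set that includes each $u \in \cN$ independently with probability $x_u$. We write $n = |\cN|$ throughout.

The main result of Feldman~\cite{F17} concerns this relaxation for a symmetric $f$ and a down-monotone solvable polytope $\cP$.\footnote{$\cP$ is \emph{solvable} if linear functions can be maximized over it efficiently. It is \emph{down-monotone} if $\zero \leq x \leq y \in \cP$ implies $x \in \cP$.} For every constant $T > 0$, his algorithm finds a vector $y$ with $y/T \in \cP$ and
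\begin{equation}\label{eq:feldman}
	F(y) \geq \tfrac12 \left[1 - e^{-2T} - o(1)\right] \cdot \max\{f(S) : \one_S \in \cP\} \enspace.
\end{equation}
The parameter $T$ is the fraction of the budget that the solution may use. The choice $T = 1$ gives a $0.432$-approximation. Smaller values are the ones required by contention resolution schemes~\cite{CVZ14}, and the trade-off as a whole is the subject of bicriteria maximization~\cite{FK25}. At $T = 1$, the bound~\eqref{eq:feldman} has recently been overtaken by algorithms for general non-negative submodular functions~\cite{AL26,AD26,CGLSZ26}. The optimal ratio for that class lies between $0.464$ and $0.471$.

We find the optimal trade-off for symmetric functions. It is given by the function
\[
	\alpha(T) = T - \frac{T^2}{2} = \frac{1 - (1 - T)^2}{2} \enspace.
\]
Our benchmark is the \emph{concave closure} $f^+(z)$, which is the largest value of $\bE[f(S)]$ over all random sets $S$ with $\bE[\one_S] = z$. Let $\opt = \max_{z \in \cP} f^+(z)$. Since $f^+ \geq F$, this is at least the fractional optimum $\max_{z \in \cP} F(z)$, and hence at least the integral optimum.

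\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a non-negative symmetric submodular function $f$, a non-empty solvable polytope $\cP \subseteq [0,1]^\cN$ and $\eps, \rho \in (0,1)$, runs in time polynomial in $n$, $\eps^{-1}$ and $\log \rho^{-1}$ and outputs a point $x \in \cP$. With probability at least $1 - \rho$,
\[
	F(Tx) \geq (1 - \eps) \cdot \alpha(T) \cdot \opt \qquad \text{for all } T \in [0,1] \enspace.
\]
\end{theorem}

The ratio $\alpha(T)$ exceeds $\frac12(1 - e^{-2T})$ for every $T \in (0,1]$, because $1 - T < e^{-T}$. The theorem also removes the assumption that $\cP$ is down-monotone. Without symmetry, no constant ratio is possible for such polytopes, even for matroid base polytopes~\cite{V13}. Behind the algorithm is the following inequality.

\begin{theorem}\label{thm:gap}
For every non-negative symmetric submodular function $f$, every $x \in [0,1]^\cN$ and every $T \in [0,1]$, we have $F(Tx) \geq \alpha(T) \cdot f^+(x)$.
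\end{theorem}

Equality holds for all $T$ when $f$ is the cut function of a single edge and $x = (1/2, 1/2)$. Applying concavity to the case $T = 1$ alone would give only the ratio $T/2$, which is worse than~\eqref{eq:feldman} for small $T$.

The guarantees of~\cite{F17,FK25} improve with the \emph{density} of a down-monotone polytope $\cP$, which is the largest $d$ such that $d \cdot \one_\cN \in \cP$. Our next two results settle this dependence too. For $T > 0$ and $d \in [0,1]$, let
\[
	\beta(T, d) = \alpha\big(\min\{1,\; T \cdot \max\{1, 2d\}\}\big) \enspace.
\]

\begin{corollary}\label{cor:density}
In the setting of Theorem~\ref{thm:main}, suppose that $\cP$ is down-monotone, and that we are given $T > 0$ and $d \geq 0$ with $d \cdot \one_\cN \in \cP$. Then within the same time bound one can find $y \in \cP$ such that $y/T \in \cP$ and, with probability at least $1 - \rho$, $F(y) \geq (1 - \eps) \cdot \beta(T, d) \cdot \opt$.
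\end{corollary}

\begin{theorem}\label{thm:hardness}
Fix $T > 0$, $\eps \in (0, 1/2]$ and a rational $d \in (0,1]$, and let $n$ range over the even integers for which $dn$ is integral. Suppose that for every non-negative symmetric submodular $f$, a randomized algorithm outputs $y \in [0,1]^\cN$ such that $\sum_u y_u \leq Tdn$ and
\[
	\bE[F(y)] \geq (\beta(T,d) + \eps) \cdot \max\{f(S) : |S| \leq dn\} \enspace.
\]
Then the algorithm makes $2^{\Omega(n)}$ value oracle queries in the worst case. For $d \leq 1/2$, the same holds when the maximum is taken only over the sets of size exactly $dn$.
\end{theorem}

Thus, Theorem~\ref{thm:main} and Corollary~\ref{cor:density} are optimal throughout their ranges of parameters. Density is of no help until it exceeds $1/2$. Below this density, the fraction of the budget that is needed to obtain the ratio $1/2 - \eps$ is $1 - \sqrt{2\eps}$, up to an arbitrarily small error. The best bound we know of in earlier work for general down-monotone polytopes is $\frac12 \ln\frac{1}{2\eps}$~\cite{F17,FK25}, which is unbounded as $\eps \to 0$. Theorem~\ref{thm:hardness} uses the hard instance of Feige et al.~\cite{FMV11}, and we prove it in Appendix~\ref{app:hardness}.

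Standard rounding turns Theorem~\ref{thm:main} into integral results. For a set $B$, let $B(T)$ be the random subset that keeps each element of $B$ independently with probability $T$.

\begin{corollary}\label{cor:integral}
For a non-negative symmetric submodular $f$, each of the following can be computed by a randomized algorithm in time polynomial in $n$ and $\eps^{-1}$.
\begin{enumerate}
\item[(a)] Given a matroid, a base $B$ such that $\bE[f(B(T))] \geq (1 - \eps) \cdot \alpha(T) \cdot f(O)$ for every $T \in [0,1]$ and every base $O$.
\item[(b)] Given integers $1 \leq \ell \leq k \leq n$, a set $S$ of size $\ell$ such that $\bE[f(S)] \geq (1 - \eps) \cdot \alpha(\ell/k) \cdot f(O)$ for every set $O$ of size $k$.
\end{enumerate}
\end{corollary}

Both ratios are optimal by Theorem~\ref{thm:hardness}. Part~(a) gives one base that is optimally robust to independent failures at every failure rate. At $T = 1$ it improves on the ratio $1/3$ of Lee et al.~\cite{LMNS10} for matroid bases. Part~(b) with $\ell = k$ improves on the guarantee of~\cite{F17} for an equality cardinality constraint. Finally, a monotone $(b,c)$-balanced contention resolution scheme rounds a point $y \in b \cdot \cP$ to a feasible set of expected value at least $c \cdot F(y)$~\cite{CVZ14}. Any efficient scheme of this kind therefore gives the ratio $(1 - \eps) \cdot c \cdot \alpha(b)$ for symmetric objectives.

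\subsection{Our Techniques}

Fix a vector $x$ and a set $S$, and let $h(t) = F(tx)$. A known first-order inequality~\cite{CVZ14} gives
\begin{equation}\label{eq:overview}
	2h(t) + (1 - t)h'(t) + \nabla F(tx) \cdot (\one_S - x) \geq F(tx \vee \one_S) + F(tx \wedge \one_S) \enspace.
\end{equation}
The Frank--Wolfe analyses for general convex sets~\cite{D22,MF23} bound the right side from below by $(1 - t) f(S)$, and this leads to the ratio $T(1 - T)$. The function $\alpha$ solves $2\alpha + (1 - t)\alpha' = 1$, so we would like to have the lower bound $f(S)$ instead. That bound is false, even for a single edge.

Our main step is to show that, for a symmetric $f$, it becomes true after a correction that is linear in $\one_S - x$. We construct a vector $c(x)$, which does not depend on $S$, such that
\[
	F(tx \vee \one_S) + F(tx \wedge \one_S) \geq f(S) - t \cdot c(x) \cdot (\one_S - x) \enspace.
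\]
The entries of $c(x)$ are scaled partial derivatives of $F$ along two coordinate paths, one for the elements with $x_u < 1/2$ and one for those with $x_u > 1/2$. The first path raises each coordinate from $0$ to $(1 - 2x_u)/(2 - 2x_u)$. With this choice the error terms cancel exactly, element by element.

Integrating~\eqref{eq:overview} then gives an affine upper bound on $f^+$ whose value at $x$ is $F(Tx)/\alpha(T)$. Such a bound either certifies that $Tx$ is good, or supplies a direction that points toward the optimum. We turn this into an algorithm by online gradient ascent~\cite{Z03}, as in the upper-linearizable framework of Pedramfar and Aggarwal~\cite{PA24}. The approximate projections follow an idea of Garber and Kretzu~\cite{GK22}. Derivatives along coordinate paths come from the double greedy algorithm~\cite{BFNS15}. Aggarwal and Lu~\cite{AL26} recently used such paths, in an order determined by $x$, to obtain affine upper bounds for general submodular functions. Our paths and the inequality that they prove are different from theirs.

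\subsection{Related Work}

For unconstrained maximization of a symmetric submodular function, a uniformly random set is a $1/2$-approximation, and this is optimal~\cite{FMV11}. Wan et al.~\cite{WZSZ24} gave fast deterministic algorithms for the constrained problem, and Chen and Kuhnle~\cite{CK26} rederived the ratio $0.432$ for a cardinality constraint using curvature. The work closest to ours, besides~\cite{F17}, is that of Feldman and Kuhnle~\cite{FK25}. For cardinality and knapsack constraints of density $d$, they improved~\eqref{eq:feldman} to roughly $\frac12[1 - (1 - 2dT)^{1/d}]$. This expression tends to the ratio in~\eqref{eq:feldman} as $d \to 0$, and it equals $\alpha(T)$ at $d = 1/2$.

For general non-negative submodular functions over down-monotone polytopes, the ratio $1/e$ of~\cite{FNS11} was improved in several steps to $0.401$~\cite{BF24}, and then to $4/9$~\cite{AL26} and $2\sqrt3 - 3$~\cite{AD26}. Chen et al.~\cite{CGLSZ26} characterized the optimal constant. It is at most $8/17$~\cite{FK26}, and in fact at most about $0.4704$~\cite{AL26}.

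The ratio between $F$ and $f^+$ is known as the correlation gap. For monotone submodular functions, $F \geq (1 - 1/e) f^+$~\cite{CCPV07}. For non-monotone functions there is no such bound, and substitutes were studied in~\cite{RS17,CL21}. For cut functions of graphs, the case $T = 1$ of Theorem~\ref{thm:gap} can be checked edge by edge. This is the basis of the $1/2$-approximations for constrained maximum cut in~\cite{AS04,MPV25}.

\section{Preliminaries}\label{sec:preliminaries}

We write $S + u$, $S - u$ and $\bar S$ for $S \cup \{u\}$, $S \setminus \{u\}$ and $\cN \setminus S$. The characteristic vector of $S$ is $\one_S$, and $\one = \one_\cN$. Inequalities between vectors, the maximum $\vee$ and the minimum $\wedge$ are coordinate-wise. The vector $x|_S = x \wedge \one_S$ agrees with $x$ on $S$ and is zero elsewhere. The partial derivatives of $F$ are
\[
	\partial_u F(x) = \bE[f(\cR(x) + u) - f(\cR(x) - u)] \enspace.
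\]
Algorithms access $f$ through a \emph{value oracle}, which returns $f(S)$ given $S$, and access $\cP$ through a linear maximization oracle. Oracle calls, arithmetic operations on reals (including square roots) and uniform random draws have unit cost.

The next lemma collects standard facts. Part~(d) is from~\cite{CVZ14}.

\begin{lemma}\label{lem:standard}
Let $F$ be the multilinear extension of a submodular function, and let $x, y \in [0,1]^\cN$.
\begin{enumerate}
\item[(a)] If $x \leq y$, then $\nabla F(x) \geq \nabla F(y)$.
\item[(b)] If $x \leq y$ and $\zero \leq w \leq \one - y$, then $F(x + w) - F(x) \geq F(y + w) - F(y)$.
\item[(c)] If $x \leq y$, then $F$ is concave on the segment from $x$ to $y$. More generally, $F(\bE[Y]) \geq \bE[F(Y)]$ for every random vector $Y$ whose support is a finite chain in $[0,1]^\cN$.
\item[(d)] $\nabla F(y) \cdot (x - y) \geq F(y \vee x) + F(y \wedge x) - 2F(y)$.
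\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) follows from submodularity by coupling the random sets so that $\cR(x) \subseteq \cR(y)$. Integrating~(a) in the direction $w$ gives~(b). Part~(a) also shows that the derivative of $F$ along the segment in~(c) is non-increasing. The claim about chains follows by induction on the size of the support, since the mean of $Y$ conditioned on not taking its largest value lies below that value. For~(d), concavity gives $\nabla F(y) \cdot (z - y) \geq F(z) - F(y)$ both for $z = y \vee x$ and for $z = y \wedge x$. Add these two inequalities and use $(y \vee x) + (y \wedge x) = x + y$.
\end{proof}

From here on, $f$ is non-negative, symmetric and submodular, unless stated otherwise.

\begin{lemma}\label{lem:symmetric}
For every $x \in [0,1]^\cN$, $u \in \cN$ and $S \subseteq \cN - u$:
\begin{enumerate}
\item[(a)] $F(\one - x) = F(x)$.
\item[(b)] $|f(S + u) - f(S)| \leq f(\{u\})$.
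\item[(c)] $F(x) \geq \min\{x_u, 1 - x_u\} \cdot f(\{u\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) holds because $\cR(\one - x)$ is distributed as the complement of $\cR(x)$. By submodularity, $f(S + u) - f(S)$ is at most $f(\{u\}) - f(\varnothing)$ and at least $f(\cN) - f(\cN - u) = f(\varnothing) - f(\{u\})$. This proves~(b). Next,
\[
	f(S + u) + f(S) = f(S + u) + f(\bar S) \geq f(\{u\}) + f(\cN) \geq f(\{u\}) \enspace.
\]
Part~(c) follows, since $F(x) = \bE[x_u \cdot f(\cR(x) + u) + (1 - x_u) \cdot f(\cR(x) - u)]$.
\end{proof}

\section{Affine Upper Bounds for Symmetric Functions}\label{sec:affine}

This section establishes Theorem~\ref{thm:gap}, in a stronger form that the algorithm needs (Proposition~\ref{prop:affine}).

\begin{restated}{Theorem~\ref{thm:gap}}
For every non-negative symmetric submodular function $f$, every $x \in [0,1]^\cN$ and every $T \in [0,1]$, we have $F(Tx) \geq \alpha(T) \cdot f^+(x)$.
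\end{restated}

We begin by associating a vector $\psi(x)$ with each $x \in [0,1]^\cN$. For $u \in \cN$, let
\[
	r_u = \max\{1 - 2x_u, 0\} \qquad\text{and}\qquad \delta_u = \frac{r_u}{1 + r_u} \in [0, 1/2] \enspace.
\]
Order the elements as $u_1, \dotsc, u_n$ by non-decreasing $x_u$, breaking ties by a fixed rule, and let $\cN_i = \{u_1, \dotsc, u_i\}$. Define
\[
	a_{u_i} = \partial_{u_i} F(\delta|_{\cN_{i-1}}) \qquad\text{and}\qquad \psi_u(x) = \delta_u a_u \enspace.
\]
For a set $S \subseteq \cN$, let $K_S(y) = F(y \vee \one_S) + F(y \wedge \one_S)$. The next lemma is the heart of the paper.

\begin{lemma}\label{lem:key}
Let $x \in [0,1]^\cN$ and $q = (2x) \wedge \one$. For every $S \subseteq \cN$,
\[
	K_S(q) \geq f(S) - 2\psi(x) \cdot (\one_S - x) \enspace.
\]
\end{lemma}
\begin{proof}
Note that $q = \one - r$. Choose $\tau$ uniformly from $[0,1]$, and let $Z = \{u : r_u > \tau\}$. Then $\Pr[u \in Z] = r_u$, and $Z$ is always one of the prefixes $\cN_0, \dotsc, \cN_n$. The possible values of $\one_{S \setminus Z}$ form a chain, and their mean is $q \wedge \one_S$. By Lemma~\ref{lem:standard}(c),
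\begin{equation}\label{eq:meet}
	F(q \wedge \one_S) \geq \bE[f(S \setminus Z)] \enspace.
\end{equation}

To bound $F(q \vee \one_S)$, consider the random vector
\[
	w = (\one - \delta - \delta|_Z)|_{\bar S} \enspace.
\]
It is non-negative because $\delta_u \leq 1/2$, and its possible values form a chain. For $u \in \bar S$ we have $\bE[w_u] = 1 - \delta_u(1 + r_u) = q_u$, so $\one_S + \bE[w] = q \vee \one_S$. Also, $\one_S + \delta|_{Z \setminus S} + w = \one - \delta|_{\bar S}$. Parts~(c) and~(b) of Lemma~\ref{lem:standard}, followed by the symmetry of $F$, give
\begin{align}
	F(q \vee \one_S) - f(S)
	&\geq \bE\big[F(\one_S + w) - F(\one_S)\big] \nonumber\\
	&\geq \bE\big[F(\one - \delta|_{\bar S}) - F(\one_S + \delta|_{Z \setminus S})\big]
	= F(\delta|_{\bar S}) - \bE\big[F(\one_S + \delta|_{Z \setminus S})\big] \enspace. \label{eq:join}
\end{align}
Adding~\eqref{eq:meet} and~\eqref{eq:join}, we get
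\begin{equation}\label{eq:combined}
	K_S(q) - f(S) \geq F(\delta|_{\bar S}) - \bE\big[F(\one_S + \delta|_{Z \setminus S}) - f(S \setminus Z)\big] \enspace.
\end{equation}

We now compare both terms on the right with the numbers $a_u$. For the first term, raise the coordinates of $\bar S$ from $0$ to their values in $\delta$, one at a time and in the chosen order. By multilinearity and Lemma~\ref{lem:standard}(a),
\begin{equation}\label{eq:first}
	F(\delta|_{\bar S}) = f(\varnothing) + \sum_{i \,:\, u_i \in \bar S} \delta_{u_i} \cdot \partial_{u_i} F(\delta|_{\cN_{i-1} \setminus S}) \geq \sum_{u \in \bar S} \delta_u a_u \enspace.
\end{equation}
For the second term, fix $Z = \cN_j$, and let $p^i = \one_{S \setminus Z} + (\delta \vee \one_S)|_{\cN_i}$ for $0 \leq i \leq j$. Then $p^0 = \one_{S \setminus Z}$ and $p^j = \one_S + \delta|_{Z \setminus S}$. Since $p^{i-1} \geq \delta|_{\cN_{i-1}}$, we have $\partial_{u_i} F(p^{i-1}) \leq a_{u_i}$. Hence,
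\[
	F(p^j) - F(p^0) = \sum_{i=1}^j (\delta \vee \one_S)_{u_i} \cdot \partial_{u_i} F(p^{i-1}) \leq \sum_{u \in Z \cap S} a_u + \sum_{u \in Z \setminus S} \delta_u a_u \enspace.
\]
Take the expectation over $Z$, and substitute the result and~\eqref{eq:first} into~\eqref{eq:combined}. This yields
\[
	K_S(q) - f(S) \geq \sum_{u \in \bar S} (1 - r_u) \delta_u a_u - \sum_{u \in S} r_u a_u \enspace.
\]
Finally, every element $u$ satisfies the identities
\[
	(1 - r_u)\delta_u = 2x_u \delta_u \qquad\text{and}\qquad r_u = 2(1 - x_u)\delta_u \enspace.
\]
Indeed, if $x_u \geq 1/2$ then $r_u = \delta_u = 0$, and otherwise $1 - r_u = 2x_u$ and $1 + r_u = 2(1 - x_u)$. The last lower bound therefore equals $-2\psi(x) \cdot (\one_S - x)$.
\end{proof}

The vector $\psi(x)$ is supported on the elements with $x_u < 1/2$. We treat the other elements by complementation, and define
\[
	c(x) = \psi(x) - \psi(\one - x) \enspace.
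\]

\begin{lemma}\label{lem:join_meet}
For every $x \in [0,1]^\cN$, $t \in [0,1]$ and $S \subseteq \cN$,
\[
	K_S(tx) \geq f(S) - t \cdot c(x) \cdot (\one_S - x) \enspace.
\]
\end{lemma}
\begin{proof}
On the cube, the maps $y \mapsto y \vee \one_S$ and $y \mapsto y \wedge \one_S$ are affine and order preserving. Thus, $K_S$ is concave on every segment with comparable endpoints. By symmetry, $K_S(\one - y) = K_{\bar S}(y)$ for every $y$.

Let $q = (2x) \wedge \one$ and $q' = (2x - \one) \vee \zero$. Then $\one - q' = (2(\one - x)) \wedge \one$, so Lemma~\ref{lem:key}, applied to $\one - x$ and $\bar S$, gives
\[
	K_S(q') = K_{\bar S}(\one - q') \geq f(\bar S) - 2\psi(\one - x) \cdot (\one_{\bar S} - \one + x) = f(S) + 2\psi(\one - x) \cdot (\one_S - x) \enspace.
\]
We have $q' \leq q$ and $x = (q + q')/2$. Averaging the last inequality with the one of Lemma~\ref{lem:key}, we obtain
\[
	K_S(x) \geq \frac{K_S(q) + K_S(q')}{2} \geq f(S) - c(x) \cdot (\one_S - x) \enspace.
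\]
This is the claim for $t = 1$. For $t = 0$ the claim holds because $K_S(\zero) = f(S) + f(\varnothing)$. Concavity on the segment from $\zero$ to $x$ gives the remaining cases.
\end{proof}

It remains to integrate over $t$. For $T \in (0,1)$, let $\mu_T$ be the distribution on $[0,T]$ with density
\[
	\frac{(1 - T)^2}{\alpha(T) \cdot (1 - t)^3} \enspace.
\]
This density integrates to $1$, since $\int_0^T (1 - t)^{-3}\,dt = \frac12[(1 - T)^{-2} - 1]$. Let $\mu_1$ be the point mass at $1$. For $T \in (0,1]$, define
\[
	g^T(x) = \bE_{t \sim \mu_T}\big[\nabla F(tx) + t \cdot c(x)\big] \enspace.
\]

\begin{proposition}\label{prop:affine}
For every $x, z \in [0,1]^\cN$ and $T \in (0,1]$,
\[
	f^+(z) \leq \frac{F(Tx)}{\alpha(T)} + g^T(x) \cdot (z - x) \enspace.
\]
\end{proposition}
\begin{proof}
Let $h(t) = F(tx)$, so that $h'(t) = \nabla F(tx) \cdot x$. For every set $S$, Lemma~\ref{lem:standard}(d) gives
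\[
	K_S(tx) \leq 2h(t) + \nabla F(tx) \cdot (\one_S - tx) = 2h(t) + (1 - t)h'(t) + \nabla F(tx) \cdot (\one_S - x) \enspace.
\]
Together with Lemma~\ref{lem:join_meet}, this implies
\begin{equation}\label{eq:ode}
	f(S) \leq 2h(t) + (1 - t)h'(t) + \big[\nabla F(tx) + t \cdot c(x)\big] \cdot (\one_S - x) \enspace.
\end{equation}
The derivative of $h(t)/(1 - t)^2$ is $[2h(t) + (1 - t)h'(t)]/(1 - t)^3$. Therefore, for $T < 1$,
\[
	\bE_{t \sim \mu_T}\big[2h(t) + (1 - t)h'(t)\big] = \frac{h(T) - (1 - T)^2 h(0)}{\alpha(T)} \leq \frac{h(T)}{\alpha(T)} \enspace.
\]
For $T = 1$, the expectation is $2h(1) = h(1)/\alpha(1)$. Averaging~\eqref{eq:ode} over $t \sim \mu_T$ now gives
\[
	f(S) \leq \frac{F(Tx)}{\alpha(T)} + g^T(x) \cdot (\one_S - x) \enspace.
\]
The right side is affine in $\one_S$. The proposition follows by averaging over a distribution of $S$ that attains $f^+(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
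For $T = 0$, the claim is that $f(\varnothing) \geq 0$. For $T > 0$, set $z = x$ in Proposition~\ref{prop:affine}.
\end{proof}

\section{Maximization over a Solvable Polytope}\label{sec:algorithm}

We now derive Theorem~\ref{thm:main} from Proposition~\ref{prop:affine}.

\begin{restated}{Theorem~\ref{thm:main}}
There is a randomized algorithm that, given a non-negative symmetric submodular function $f$, a non-empty solvable polytope $\cP \subseteq [0,1]^\cN$ and $\eps, \rho \in (0,1)$, runs in time polynomial in $n$, $\eps^{-1}$ and $\log \rho^{-1}$ and outputs a point $x \in \cP$. With probability at least $1 - \rho$, $F(Tx) \geq (1 - \eps) \cdot \alpha(T) \cdot \opt$ for all $T \in [0,1]$.
\end{restated}

When $\cP$ is not down-monotone, a singleton may be worth far more than $\opt$. To keep the errors small relative to $\opt$, we scale each coordinate by the width of $\cP$ in its direction. Let
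\[
	\omega_u = \max_{z \in \cP} z_u - \min_{z \in \cP} z_u \qquad\text{and}\qquad M = \max_{u \in \cN} \; \omega_u \cdot f(\{u\}) \enspace.
\]
These numbers can be computed with $O(n)$ oracle calls.

\begin{observation}\label{obs:scale}
$M \leq 2\opt$.
\end{observation}
\begin{proof}
Fix $u$, and let $z \in \cP$ be the midpoint of two points of $\cP$ that minimize and maximize the coordinate $u$. Then $\min\{z_u, 1 - z_u\} \geq \omega_u/2$. By Lemma~\ref{lem:symmetric}(c), $\opt \geq F(z) \geq \omega_u f(\{u\})/2$.
\end{proof}

\begin{lemma}\label{lem:estimates}
We have $|g^T_u(x)| \leq 2f(\{u\})$ for all $x$, $T$ and $u$. Moreover, given $x \in [0,1]^\cN$, $T \in (0,1]$ and $\eta, \rho' \in (0,1)$, each of the following can be computed in time polynomial in $n$, $\eta^{-1}$ and $\log(1/\rho')$, with failure probability at most $\rho'$.
\begin{enumerate}
\item[(a)] A vector $\hat g$ such that $|\hat g_u - g^T_u(x)| \leq \eta f(\{u\})/n$ for every $u$. The bound $|\hat g_u| \leq 2f(\{u\})$ holds even in case of failure.
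\item[(b)] A number $\hat F$ such that $|\hat F - F(x)| \leq \eta F(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:symmetric}(b), each derivative $\partial_u F(y)$ is the mean of a random variable that is bounded in absolute value by $f(\{u\})$ and can be sampled with two value queries. We can sample $t \sim \mu_T$, for $T < 1$, as $1 - U^{-1/2}$ with $U$ uniform in $[1, (1 - T)^{-2}]$. The entry $c_u(x)$ is a combination of two derivatives with respect to $u$, whose coefficients have absolute value at most $1/2$. Hence, $g^T_u(x)$ is the mean of an efficiently samplable variable that is bounded in absolute value by $2f(\{u\})$. By Hoeffding's inequality~\cite{H63}, averaging $O(n^2\eta^{-2}\log(2n/\rho'))$ samples for each $u$ gives~(a).

For~(b), let $s \in \{0,1\}^\cN$ be obtained by rounding each coordinate of $x$ to a nearest integer. Changing $s$ into $x$ one coordinate at a time, we can write
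\[
	F(x) = F(s) + \sum_{u \in \cN} (x_u - s_u) \cdot \partial_u F(y^u)
\]
for known vectors $y^u$. We query $F(s)$, and estimate each derivative to within $\eta f(\{u\})/n$ as above. Since $|x_u - s_u| = \min\{x_u, 1 - x_u\}$, Lemma~\ref{lem:symmetric}(c) bounds the total error by $\eta F(x)$.
\end{proof}

If $M = 0$, then $g^T(x) \cdot (z - x) = 0$ for all $x, z \in \cP$, and every point of $\cP$ satisfies the theorem by Proposition~\ref{prop:affine}. So assume that $M > 0$. Define
\[
	\langle y, y' \rangle = \sum_{u \,:\, \omega_u > 0} \frac{y_u y'_u}{\omega_u^2} \qquad\text{and}\qquad \|y\|^2 = \langle y, y \rangle \enspace.
\]
Any two points $x, z \in \cP$ agree on the coordinates with $\omega_u = 0$, and satisfy $\|z - x\|^2 \leq n$.

In each iteration, Algorithm~\ref{alg:main} finds the value of $T$ at which its current point performs worst, and takes a step in the direction $g^T$. It then returns to $\cP$ by an approximate projection. Each of the $L(m + 1)$ calls to Lemma~\ref{lem:estimates} uses accuracy $\eta$ and failure probability $\rho/(L(m + 1))$.

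\begin{algorithm}[!ht]
\caption{\textsf{Ascent by Affine Upper Bounds}$(f, \cP, \eps, \rho)$}\label{alg:main}
\DontPrintSemicolon
Let $\eta \gets \eps/7$, $\gamma \gets \eta/(6n)$, $L \gets \lceil 6n^2/\eta^2 \rceil$, $m \gets \lceil 1/\eta \rceil$ and $\cT \gets \{1/m, 2/m, \dotsc, 1\}$.\;
Let $x^1$ be any point of $\cP$.\;
\For{$j = 1$ \KwTo $L$}{
	For each $T \in \cT$, compute an estimate $\hat F_T$ of $F(Tx^j)$.\;
	Let $V_j \gets \min_{T \in \cT} \hat F_T/\alpha(T)$, and let $T_j$ attain this minimum.\;
	Compute an estimate $\hat g^j$ of $g^{T_j}(x^j)$, and let $v^j_u \gets \omega_u^2 \hat g^j_u / M$ for each $u \in \cN$.\;
	Let $y \gets x^j + \gamma v^j$ and $p \gets x^j$.\;
	\While{some $z \in \cP$ has $\langle y - p, z - p \rangle > n\gamma^2$}{
		$p \gets p + \gamma^2 (z - p)$.\;
	}
	Let $x^{j+1} \gets p$.\;
}
\Return the point $x^j$, $1 \leq j \leq L$, with the largest $V_j$.\;
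\end{algorithm}

\begin{lemma}\label{lem:regret}
Algorithm~\ref{alg:main} runs in time polynomial in $n$, $\eps^{-1}$ and $\log\rho^{-1}$, and all the points $x^j$ belong to $\cP$. For every $z \in \cP$ there is an iteration $j$ such that $\hat g^j \cdot (z - x^j) \leq \eta M$.
\end{lemma}
\begin{proof}
The bound $|\hat g^j_u| \leq 2f(\{u\})$ implies $\|v^j\|^2 \leq 4n$. The condition of the inner loop can be tested by one linear maximization over $\cP$, and $p$ stays in $\cP$ by convexity. At the start of this loop, $\|y - p\|^2 \leq 4n\gamma^2$. Each pass decreases this quantity by
\[
	2\gamma^2 \langle y - p, z - p \rangle - \gamma^4 \|z - p\|^2 \geq n\gamma^4 \enspace,
\]
so there are at most $4/\gamma^2$ passes. This proves the first two claims.

Now fix $z \in \cP$. When the inner loop ends,
\[
	\|y - z\|^2 = \|y - p\|^2 + \|p - z\|^2 - 2\langle y - p, z - p \rangle \geq \|p - z\|^2 - 2n\gamma^2 \enspace.
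\]
Consequently,
\[
	\|x^{j+1} - z\|^2 \leq \|x^j + \gamma v^j - z\|^2 + 2n\gamma^2 \leq \|x^j - z\|^2 - 2\gamma\langle v^j, z - x^j \rangle + 6n\gamma^2 \enspace.
\]
Summing over $j$ and using $\|x^1 - z\|^2 \leq n$, we get
\[
	\frac1L \sum_{j=1}^L \langle v^j, z - x^j \rangle \leq \frac{n}{2\gamma L} + 3n\gamma \leq \eta \enspace.
\]
The last claim follows because $\langle v^j, z - x^j \rangle = \hat g^j \cdot (z - x^j)/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With probability at least $1 - \rho$, all the estimates are accurate. Assume that they are. Let $z \in \cP$ satisfy $f^+(z) = \opt$, and let $j$ be the iteration given for $z$ by Lemma~\ref{lem:regret}. Since $|z_u - x^j_u| \leq \omega_u$, replacing $\hat g^j$ by $g^{T_j}(x^j)$ changes the product with $z - x^j$ by at most $\eta M$. Proposition~\ref{prop:affine} and Observation~\ref{obs:scale} now give
\[
	\opt \leq \frac{F(T_j x^j)}{\alpha(T_j)} + 2\eta M \leq \frac{V_j}{1 - \eta} + 4\eta \cdot \opt \enspace.
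\]
The output $x$ has an estimate of at least $V_j$. Thus, for every $T \in \cT$,
\begin{equation}\label{eq:grid}
	F(Tx) \geq \frac{\alpha(T) \cdot V_j}{1 + \eta} \geq \frac{(1 - \eta)(1 - 4\eta)}{1 + \eta} \cdot \alpha(T) \cdot \opt \geq (1 - 6\eta) \cdot \alpha(T) \cdot \opt \enspace.
\end{equation}
The resulting inequality also holds for $T = 0$.

Let $\tilde\alpha$ be the piecewise linear interpolation of $\alpha$ at the points of $\cT \cup \{0\}$. The function $T \mapsto F(Tx)$ is concave, so~\eqref{eq:grid} implies $F(Tx) \geq (1 - 6\eta) \cdot \tilde\alpha(T) \cdot \opt$ for all $T \in [0,1]$. For $T \in [i/m, (i+1)/m]$,
\[
	\alpha(T) - \tilde\alpha(T) = \frac12 \left(T - \frac im\right)\left(\frac{i+1}{m} - T\right) \leq \frac{T}{2m} \leq \eta \cdot \alpha(T) \enspace.
\]
Hence, $F(Tx) \geq (1 - 7\eta) \cdot \alpha(T) \cdot \opt$ for all $T \in [0,1]$, and $7\eta = \eps$.
\end{proof}

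\section{Density, Matroid Bases and Cardinality Constraints}\label{sec:consequences}

This section contains the proofs of the two corollaries from Section~\ref{sec:introduction}, followed by an extension beyond symmetric functions.

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Suppose first that $d \leq 1/2$. Let $x$ be the output of Theorem~\ref{thm:main}, and return $y = \min\{T, 1\} \cdot x$. Both $y$ and $y/T$ are at most $x$, so they belong to $\cP$. The required bound holds because $\beta(T, d) = \alpha(\min\{T, 1\})$.

If $d > 1/2$, return $y = p \cdot \one$, where $p = \min\{Td, 1/2\}$. Both $y$ and $y/T$ are at most $d \cdot \one$, so they belong to $\cP$. As in~\cite{FMV11}, two applications of concavity show that for every set $S$,
\[
	F(p \cdot \one) \geq p \cdot F(\one_S + p \cdot \one_{\bar S}) + (1 - p) \cdot F(p \cdot \one_{\bar S}) \geq p(1 - p) \cdot [f(S) + f(\bar S)] = \alpha(2p) \cdot f(S) \enspace.
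\]
It remains to note that $\alpha(2p) = \beta(T, d)$ and $\opt \leq \max_S f(S)$.
\end{proof}

For integral solutions we use randomized pipage rounding, or alternatively swap rounding.

\begin{lemma}[\cite{CCPV11,CVZ10}]\label{lem:rounding}
There is a polynomial time randomized algorithm that, given a matroid and a point $x$ of its base polytope, outputs a base $B$ such that $\bE[\phi(B)] \geq \Phi(x)$ for every submodular function $\phi$, where $\Phi$ is the multilinear extension of $\phi$. The algorithm does not access $\phi$.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
In both parts we apply Theorem~\ref{thm:main} with error $\eps/2$ and $\rho = \eps/2$. As $F$ is non-negative, the output obeys $\bE[F(Tx)] \geq (1 - \eps) \cdot \alpha(T) \cdot \opt$ for every $T \in [0,1]$.

For~(a), let $\cP$ be the base polytope, which is solvable by the greedy algorithm, and round $x$ by Lemma~\ref{lem:rounding}. For each $T$, the function $\phi_T(S) = \bE[f(S \cap \cR(T \cdot \one))]$ is submodular, and its multilinear extension at $x$ equals $F(Tx)$. Thus, $\bE[f(B(T))] = \bE[\phi_T(B)] \geq \bE[F(Tx)]$.

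For~(b), let $\cP = \{x \in [0,1]^\cN : \sum_u x_u = k\}$. The vector $(\ell/k) \cdot x$ lies in the base polytope of the uniform matroid of rank $\ell$, and we round it by Lemma~\ref{lem:rounding} with $\phi = f$.
\end{proof}

Finally, symmetry can be relaxed. A function $f$ is \emph{posimodular} if $f(A) + f(B) \geq f(A \setminus B) + f(B \setminus A)$ for all $A, B \subseteq \cN$. Monotone functions, symmetric submodular functions and their sums are all posimodular.

\begin{observation}
Theorems~\ref{thm:main} and~\ref{thm:gap} hold for every non-negative function that is both submodular and posimodular.
\end{observation}
\begin{proof}
We use a standard symmetrization (see, e.g., \cite{GS13}). Add a new element $e$, and for $S \subseteq \cN$ define $f'(S) = f(S)$ and $f'(S + e) = f(\cN \setminus S)$. The function $f'$ is non-negative and symmetric on $\cN + e$. Its submodular inequality follows from the submodularity of $f$ when both sets or neither set contains $e$. For the sets $A$ and $B + e$, with $A, B \subseteq \cN$, it is the posimodular inequality of $f$ for $A$ and $\cN \setminus B$. On vectors whose coordinate $e$ is zero, the multilinear extension and the concave closure of $f'$ agree with those of $f$. So it suffices to apply the theorems to $f'$ and $\cP \times \{0\}$.
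\end{proof}

\appendix
\section{Hardness for Every Budget and Density}\label{app:hardness}

We prove Theorem~\ref{thm:hardness} using the hidden bipartition of Feige et al.~\cite{FMV11}, padded with elements that do not affect the objective. We give the whole argument, since the hard functions must be exactly symmetric and the output may be fractional.

Let $\eta = \eps/2$ and $k = \min\{d, 1/2\} \cdot n$. Fix a set $W \subseteq \cN$ of size $2k$. Let $A$ be a uniformly random subset of $W$ of size $k$, and let $B = W \setminus A$. For a set $S$, write $a = |S \cap A|/k$ and $b = |S \cap B|/k$. Define
\[
	f_0(S) = \alpha(a + b) \qquad\text{and}\qquad f_A(S) = \alpha(a + b) + \varphi(a - b) \enspace,
\]
where $\varphi(s) = \frac12 \max\{|s| - \eta, 0\}^2$, and $\alpha(s) = s - s^2/2$ is now used on $[0,2]$. The function $f_0$ does not depend on $A$. Let $F_0$ and $F_A$ be the multilinear extensions of these functions.

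\begin{observation}
The functions $f_0$ and $f_A$ are symmetric and submodular, and their values lie in $[0,1]$. Moreover, $f_A(A) \geq 1 - \eta$.
\end{observation}
\begin{proof}
Complementing $S$ replaces $a + b$ by $2 - (a + b)$ and $a - b$ by $b - a$, which changes neither term. Each term lies in $[0, 1/2]$. The partial derivatives of $\alpha(a + b) + \varphi(a - b)$ are $1 - a - b \pm \varphi'(a - b)$. Since $\varphi'$ is $1$-Lipschitz, both derivatives are non-increasing in $a$ and in $b$. Hence, the marginal values of $f_A$ are non-increasing, and $f_A$ is submodular. The same argument, with $\varphi$ replaced by $0$, applies to $f_0$. Finally, $f_A(A) = \frac12 + \frac12(1 - \eta)^2 \geq 1 - \eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
For a fixed set $S$, the variable $|S \cap A|$ is hypergeometric with mean $|S \cap W|/2$. We have $f_A(S) \neq f_0(S)$ only if it deviates from this mean by more than $\eta k/2$. By Hoeffding's inequality for sampling without replacement~\cite{H63}, this has probability at most $p = 2e^{-\eta^2 k/2}$.

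Consider an algorithm as in the theorem that makes at most $Q$ queries, and fix its random choices. Let $y^0$ be its output on $f_0$. Neither $y^0$ nor the queries made on $f_0$ depend on $A$. With probability at least $1 - Qp$ over $A$, the function $f_A$ agrees with $f_0$ on all these queries, and then the output $y$ on $f_A$ equals $y^0$. As all values lie in $[0,1]$,
\[
	\bE_A[F_A(y)] \leq \bE_A[F_A(y^0)] + Qp \leq F_0(y^0) + (Q + 1)p \enspace.
\]
The second inequality applies the bound $p$ to each realization of $\cR(y^0)$.

Let $\sigma = \sum_{u \in W} y^0_u / k$. Then $\sigma \leq Tdn/k = T \cdot \max\{1, 2d\}$. The function $\alpha$ is concave, increases on $[0,1]$, and attains its maximum at $1$. By Jensen's inequality, $F_0(y^0) \leq \alpha(\sigma) \leq \beta(T, d)$.

On the other hand, $|A| = k \leq dn$, with equality if $d \leq 1/2$. In both versions of the theorem, the benchmark for $f_A$ is therefore at least $1 - \eta$. Averaging over the random choices of the algorithm, we conclude that
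\[
	\beta(T, d) + (Q + 1)p \geq (\beta(T, d) + \eps)(1 - \eta) \geq \beta(T, d) + \frac{\eps}{2} \enspace,
\]
where the last step uses $\beta(T, d) + \eps \leq 1$. Thus, $Q + 1 \geq \frac{\eps}{4} \cdot e^{\eps^2 k/8} = 2^{\Omega(n)}$.
\end{proof}

\end{document}
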